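# Beyond the Gilbert–Pollak Inequality: Optimal Remainder, Extremal Sets and Sharp Stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Gilbert–Pollak conjecture, proved in 2026, says that a Steiner minimal tree in the plane is at least $\sqrt3/2$ times as long as a minimum spanning tree on the same points. We strengthen this inequality in three ways. First, we find the best lower bound that is linear in the ordered edge lengths of the minimum spanning tree. It gives, for every $n$, the exact length of the shortest network through $n$ unit-separated points. Second, we determine all sets that attain the ratio $\sqrt3/2$. Third, we show that a nearly extremal set is close to a tree of equilateral triangles, with the optimal exponent and the optimal leading constant. The proofs use no computer calculation and do not assume the conjecture.

## 1 Introduction

For a finite planar set $V$, let $L_S(V)$ be the length of a shortest connected network containing $V$, and let $L_m(V)$ be the length of a minimum spanning tree (MST). Gilbert and Pollak (1968) conjectured that
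$$L_S(V)\ge\rho\,L_m(V),\qquad \rho=\sqrt3/2. \tag{1}$$
Ke et al. (2026) proved (1) with $0.8559$ in place of $\rho$. The conjecture itself has since been settled (Bardamov, 2026; Zeng, 2026).

The constant in (1) cannot be raised, but the inequality can still be improved. We prove the following.

- **Optimal remainder (Theorem 7).** If $m_1\ge m_2\ge\cdots$ are the edge lengths of an MST, then
$$L_S\ge m_1+(\sqrt3-1)m_2+(\sqrt7-\sqrt3)m_3+(\sqrt{12}-\sqrt7)m_4+\cdots,$$
where the first $k$ coefficients add up to $\sqrt{\lceil 3k^2/4\rceil}$. This implies (1) and every other valid bound of the form $L_S\ge\sum c_km_k$.
- **Sharp stability (Theorem 8).** If $L_S/L_m\le\rho+10^{-4}$, then
$$4L_S^2\ge 3L_m^2+D_1^2,$$
where $D_1$ measures how far $V$ is from a tree of equilateral triangles. Equality holds for infinitely many non-extremal sets whose ratios tend to $\rho$.
- **Extremal sets (Theorem 9).** Equality holds in (1) exactly when some MST splits into pairs of adjacent edges that span equilateral triangles.

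The starting point is the convex lifting in Zeng (2026). We use it to write the length of a Steiner tree as the weighted length of a second tree, drawn in a polygon made of unit equilateral triangles. An integrality argument in that polygon gives the remainder. A rounding procedure that selects whole triangles, as well as single edges, gives stability.

## 2 Preliminary

### 2.1 Gilbert–Pollak Inequality and Steiner Tree

Throughout, $|V|\ge2$, and the points of $V$ are called *regular*. We write $|G|$ for the length of a network $G$. We use two classical facts.

First, a Steiner minimal tree is an embedded tree. Cutting it at the regular points gives its *full components*. In each of these the regular points are the leaves, and three edges meet at $120^\circ$ at every other vertex, called a *Steiner point* (Gilbert and Pollak, 1968).

Second, suppose that the edges of weight at most $r$ divide a connected weighted graph into $\kappa(r)+1$ components. Then an MST has exactly $\kappa(r)$ edges heavier than $r$, and no spanning tree has fewer. The MST weight is therefore $\int_0^\infty\kappa(r)\,dr$.

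**Definition 1 (Zigzag).** For $k\ge1$, let $Z_k=\{(j/2,\ \rho\,(j\bmod2)):0\le j\le k\}$. Its MST consists of $k$ unit edges. For $k\ge0$, put
$$g(k)=\sqrt{\lceil3k^2/4\rceil}=\tfrac12\sqrt{3k^2+(k\bmod2)}.$$

The function $g$ is increasing. It is subadditive, by the triangle inequality for the vectors $(\sqrt3k,\ k\bmod2)$.

**Definition 2 (Pairing and Defect).** A *pairing* of $V$ is a spanning tree $\tau$ together with some disjoint pairs of adjacent edges of $\tau$. Each pair spans a possibly degenerate triangle. Its *oscillation*, written $\operatorname{osc}$, is the length of the longest side minus that of the shortest. Let $U$ be the total length of the unpaired edges, and let
$$X=\bigl(|\tau|-L_m(V)\bigr)+\sum_{\text{pairs}}\operatorname{osc}.$$
For $K\ge1$, the *defect* $D_K(V)$ is the minimum of $U+KX$ over all pairings.

We also use the *3-restricted* Steiner length $L_3(V)$. This is the minimum of $\sum_BL_S(B)$ over connected hypergraphs on $V$ whose hyperedges $B$ have two or three points.

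**Progress on the lower bound.** Du and Hwang (1983) obtained $0.8$, Chung and Graham (1985) obtained $0.824$, and Ke et al. (2026) obtained $0.8559$. The argument of Du and Hwang (1992) for $\rho$ has a gap (Ivanov and Tuzhilin, 2012). The proofs of Bardamov (2026) and Zeng (2026) establish (1), but give no remainder, classification of equality, or stability estimate.

### 2.2 Mathematical Framework: The Reciprocal Tree

Let $T$ be a full component with $n\ge3$ regular points $p_1,\dots,p_n$, numbered in their cyclic order around $T$. Let $I_i$ be the path in $T$ from $p_i$ to $p_{i+1}$.

Each Steiner point $s$ lies on three paths $I_i,I_j,I_k$. Associate with it a unit equilateral triangle $W_s=w_iw_jw_k$. Gluing these triangles along equally labelled sides gives an abstract triangulated polygon $W$ with vertices $w_1,\dots,w_n$ in cyclic order. Let $\lambda_i$ be the function on $W$ that is affine on each triangle, equals $1$ at $w_i$, and vanishes at the other vertices.

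A triangulation $\Delta$ of the combinatorial polygon $p_1\dots p_n$ has a dual tree $R$. This tree has a *node* of degree three for each triangle and a *leaf* $i$ for each side $p_ip_{i+1}$. We identify the edges of $R$ with those of $\Delta$, and put $\ell_e=|p_a-p_b|$ for $e=p_ap_b$.

**Theorem 3 (Reciprocal Tree).** *There are a triangulation $\Delta$ and a continuous map $\varphi:R\to W$ with $\varphi(i)=w_i$ for every leaf $i$, such that the following hold.*

1. *Each edge of $R$ either maps to a point or splits into finitely many pieces, each mapped affinely and injectively into a triangle of $W$.*
2. *If $\sigma_e$ is the length of the path $\varphi(e)$, then $|T|=\sum_e\ell_e\sigma_e$.*

The proof, which adapts Zeng's construction, is in Appendix B. We write $\lambda_i(x)$ for $\lambda_i(\varphi(x))$.

**Bottleneck weights.** Let $u_e\le\ell_e$ be the least $r$ such that the ends of $e$ are joined in $\Delta$ by edges of length at most $r$. On any cycle of $\Delta$, the largest value of $u$ occurs at least twice. So the three weights at a node $v$ are $\bar u_v,\bar u_v,\underline u_v$, with $\underline u_v\le\bar u_v$. Fix an edge $e(v)$ at $v$ of weight $\underline u_v$.

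The weights $u$ and $\ell$ give the same components at every level. Hence they have the same function $\kappa_T(r)$ and the same MST weight $M_T$ in $\Delta$.

For a set $F$ of edges, let $\operatorname{rk}F$ be its cycle rank after all leaves of $R$ are identified. Equivalently, each component of $F\subset R$ with $k+1\ge1$ leaves contributes $k$. By planar duality, $\Delta-F$ has $\operatorname{rk}F+1$ components.

Put $R_r=\{e:u_e>r\}$. No node has degree one in $R_r$, so $\operatorname{rk}R_r$ is the number of its edges minus the number of nodes they meet. Integrating over $r$, we get
$$\kappa_T(r)=\operatorname{rk}R_r,\qquad M_T=\sum_eu_e-\sum_v\bar u_v. \tag{2}$$

## 3 From the Reciprocal Tree to a Remainder

To go past (1), we have to detect parity, account for the length that (1) discards, and recover equilateral triangles with constants independent of $n$.

**Overview and roadmap.** The three subsections below carry out these tasks in order. The proofs are in Appendix C.

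### 3.1 Networks in an Equilateral Polygon

**Lemma 4 (Lattice Bound).** *A connected network in $W$ containing $k+1$ vertices of $W$ has length at least $g(k)$.*

### 3.2 Tilt and Error

On an affine piece of $\varphi$, the absolute changes of the three barycentric coordinates are $a+b$, $a$ and $b$ for some $a\ge b\ge0$. The piece has length $\sqrt{a^2+ab+b^2}$. Define measures $h,t,q$ on $R$ by giving the piece the masses
$$h=a+b,\qquad t=a-b,\qquad q=(a-2b)_+ .$$
Thus $4\,d\sigma^2=3\,dh^2+dt^2$, and $dh=\frac12\sum_i|d\lambda_i|=\max_i|d\lambda_i|$.

Define also the *wrong-way measure* $d\omega=\sum_i(d\lambda_i)_-$, where the $i$-th term is computed while moving towards leaf $i$. If all three leaves of the current triangle lie on the same side of the current edge of $R$, then $d\omega=dh$.

For an end $v$ of an edge $e$, let $A(v,e)$ be the set of leaves reached from $v$ through $e$. Put $y_{v,e}=\sum_{i\in A(v,e)}\lambda_i(v)$. The *tilt* of $T$ is $Y_T=\sum_eu_e\,t(e)$. Its *error* is $E_T=E_1+E_2+E_3+E_4/9$, where
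$$E_1=\sum_eu_e\,\omega(e),\qquad E_2=\sum_v(\bar u_v-\underline u_v)\,y_{v,e(v)},$$
$$E_3=\sum_e(\ell_e-u_e)\sigma_e,\qquad E_4=\sum_eu_e\,q(e).$$

**Proposition 5 (Accounting).** *We have $2|T|\ge\sqrt{3M_T^2+Y_T^2}$. Moreover, for $0\le\psi\le1/64$,*
$$2|T|\ge\sqrt3\,M_T\cos\psi+Y_T\sin\psi+\tfrac32E_T.$$

### 3.3 Rounding to Triangles

**Proposition 6 (Rounding).** *There is a random pairing of $\{p_1,\dots,p_n\}$ with*
$$\mathbb E\,U\le Y_T+72E_T,\qquad \mathbb E\Bigl[|\tau|-M_T+\sum\operatorname{osc}\Bigr]\le22E_T.$$

The coefficient $1$ of $Y_T$ is what makes the stability theorem sharp.

If $T$ is a single segment, set $M_T=Y_T=|T|$, $E_T=0$, and $\kappa_T=\mathbf 1_{[0,|T|)}$. Both propositions then hold as well.

## 4 Results

**Theorem 7 (Optimal Remainder).** *Let $m_1\ge m_2\ge\cdots$ be the edge lengths of an MST of $V$. Then*
$$L_S(V)\ge\sum_k\bigl(g(k)-g(k-1)\bigr)m_k\ge\tfrac12\sqrt{3L_m(V)^2+(m_1-m_2+m_3-\cdots)^2}. \tag{3}$$
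*Both inequalities are equalities for every $Z_k$. Any bound $L_S\ge\sum c_km_k$ valid for all $V$ follows from (3).*

*In particular, the least length of a connected network through $n$ points at mutual distances at least $1$ is exactly $\sqrt{\lceil3(n-1)^2/4\rceil}$.*

*Proof.* Apply Lemma 4 to the image of each component of $R_r$. By Theorem 3, (2) and subadditivity,
$$|T|\ge\int_0^\infty\sum_{e\in R_r}\sigma_e\,dr\ge\int_0^\infty g(\kappa_T(r))\,dr.$$
The resulting bound also holds when $T$ is a segment.

The MSTs of the graphs $\Delta$, together with the segment components, form a spanning tree of $V$. Hence $\sum_T\kappa_T(r)\ge N(r):=\#\{k:m_k>r\}$. This gives $L_S\ge\int_0^\infty g(N(r))\,dr$, which is the first inequality. The second is the triangle inequality for the integral of $(\sqrt3N(r),\ N(r)\bmod2)$.

Appendix C.2 constructs a network of length $g(k)$ through $Z_k$. This proves the equality statement and the last assertion. Finally, testing a valid bound on $Z_k$ gives $c_1+\dots+c_k\le g(k)$ for every $k$. Therefore $\sum c_km_k\le\int_0^\infty g(N(r))\,dr$. ∎

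**Theorem 8 (Sharp Stability).** *Let $K\ge1$.*

*(a) For every $V$ and every $0\le\psi\le1/(64K)$,*
$$2L_S\ge\sqrt3\,L_m\cos\psi+D_K\sin\psi.$$

*(b) If $L_S/L_m\le\rho+(100K)^{-2}$, then*
$$4L_S^2\ge3L_m^2+D_K^2. \tag{4}$$

*(c) For every $V$,*
$$D_K\le\sqrt{4L_S^2-3L_m^2}+126K\,(L_S-\rho L_m).$$

*Every $Z_k$ satisfies (4) with equality, and $D_K(Z_k)=1$ for odd $k$.*

*Proof.* Put $Y=\sum_TY_T$ and $E=\sum_TE_T+\bigl(\sum_TM_T-L_m\bigr)$. The last bracket is nonnegative. For each $T$, choose an outcome in Proposition 6 for which the first quantity plus $K$ times the second is at most its mean. The union of these pairings is a pairing of $V$. Together with Proposition 5, this gives
$$D_K\le Y+94KE,\qquad 2L_S\ge\sqrt3\,L_m\cos\psi+Y\sin\psi+\tfrac32E \tag{5}$$
for $0\le\psi\le1/64$. Part (a) follows, because $94/64<3/2$.

For (b), let $\psi_1=1/(64K)$ and $\psi_*=\arctan\bigl(D_K/(\sqrt3L_m)\bigr)$. If $\psi_*>\psi_1$, then (a) at $\psi_1$ gives
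$$L_S/L_m>\rho/\cos\psi_1\ge\rho+\rho\psi_1^2/2>\rho+(100K)^{-2},$$
contrary to the hypothesis. So (a) applies at $\psi_*$, where it is (4).

For (c), take $\psi=0$ in (5) to get $E\le\frac43(L_S-\rho L_m)$. Summing the first inequality of Proposition 5 gives $Y^2\le4L_S^2-3L_m^2$. Insert both bounds into (5).

Finally, pairing consecutive edges along $Z_k$ shows that $D_K(Z_k)\le k\bmod2$. For odd $k$, every pairing leaves an unpaired edge, and that edge has length at least $1$. ∎

**Theorem 9 (Extremal Sets).** *We have $L_S(V)=\rho L_m(V)$ if and only if the edges of some MST of $V$ can be partitioned into pairs, each consisting of two sides of an equilateral triangle. In particular, (1) is strict whenever $|V|$ is even.*

*Proof.* Equality gives $D_1=0$ by Theorem 8, and $D_1=0$ is the stated condition. Conversely, replacing each pair by the three segments to the centre of its triangle multiplies the length by $\rho$. ∎

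The triangles need not be congruent or parallel. For example, two equilateral triangles with a common vertex form an extremal set whenever both angular gaps between them are at least $90^\circ$.

Stability can also be stated using classical quantities only.

**Corollary 10 (Three-Point Components).** *If $L_S/L_m\le\rho+5\cdot10^{-7}$, then*
$$L_3\le\rho L_m+(1-\rho)\sqrt{4L_S^2-3L_m^2}. \tag{6}$$
*Every $Z_k$ satisfies (6) with equality. Consequently, as $\varepsilon\to0$,*
$$\sup\Bigl\{\frac{L_3}{L_m}:\frac{L_S}{L_m}\le\rho+\varepsilon\Bigr\}=\rho+(2-\sqrt3)\,3^{1/4}\sqrt\varepsilon+O(\varepsilon).$$

*Proof.* By Jung's theorem, a triangle of diameter $d$ lies in a disc of radius $d/\sqrt3$. Its Steiner length is thus at most $\sqrt3d$. This is at most $\rho$ times the sum of any two sides, plus $\sqrt3\operatorname{osc}$. Hence every pairing gives
$$L_3\le\rho L_m+(1-\rho)U+\sqrt3X\le\rho L_m+(1-\rho)(U+13X).$$
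Now (6) follows from Theorem 8(b) with $K=13$.

In $Z_k$, a two-point hyperedge costs at least $1$, and a three-point hyperedge costs at least $\sqrt3$ by Theorem 7. A connected hypergraph with $j$ triples needs at least $k-2j$ two-point hyperedges. So $L_3(Z_k)=\rho k+(1-\rho)(k\bmod2)$, which is equality in (6).

The upper bound on the supremum is (6). For the lower bound, take $Z_k$ with the least odd $k$ such that $k^{-2}\le4\sqrt3\varepsilon+4\varepsilon^2$. ∎

## 5 Conclusion

The Gilbert–Pollak inequality is an equality only for trees of equilateral triangles. The zigzags with an odd number of edges are not extremal, but they determine both the best linear remainder and the rate of stability.

## 6 Limitations and Future Work

**Some restriction on the ratio is necessary.** For the unit square, the two sides of (6) are about $2.93$ and $2.82$. So neither (6) nor (4) with $K=13$ holds for all sets. Our thresholds are not optimized, and we do not know whether (4) with $K=1$ holds for every $V$.

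**The remainder is optimal among linear bounds.** We do not determine the least value of $L_S$ for every prescribed list $m_1,m_2,\dots$.

# Appendix

## A Related Works

**Proofs of the conjecture.** Bardamov (2026) uses a variational argument and lists further independent proofs. Zeng (2026) reports a proof, found by ChatGPT, that lifts a full Steiner tree to a convex surface and passes to a locally convex interpolant. It then rounds the gradients randomly along the dual tree.

The lifting, the interpolant with its convexity proof, and the length identity in Appendix B.2 follow Zeng's paper. So does the idea of coupling random choices along $R$. Our version of the construction uses each regular point only once and places the gradients in $W$. The polygon $Q$ below is a form of the characteristic area of Du and Hwang (1992), but it is never deformed.

**Lattice sets.** The bound $\rho k$ for $k+1$ lattice points appears in Du and Hwang (1992) and de Wet (2008). Bardamov gives a proof in barycentric coordinates. The length formula used in Appendix C.1 is Maxwell's (see Gilbert and Pollak, 1968). Steiner minimal trees of zigzag lines were determined by Du, Hwang and Weng (1983). We include the construction that we need.

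## B Mathematical Preliminaries

### B.1 Filling a Spiral

A *flat polygon* is a closed disc glued from finitely many Euclidean triangles, with a map to the plane that is isometric on each triangle and locally injective at interior points. Its image may overlap itself. Segments and affine functions on it are defined through this map.

**Lemma 11.** *Let $A_0\dots A_m$, with $m\ge2$, be a simple polygonal arc whose left angle at each inner vertex lies in $(0,\pi)$. Then the arc and the segment $A_mA_0$ bound a flat polygon with these angles at $A_1,\dots,A_{m-1}$.*

*Proof.* Call an inner vertex $A_k$ an *ear* if the closed triangle $A_{k-1}A_kA_{k+1}$ contains no other vertex. Since the arc is simple, it then meets this triangle only in the two sides at $A_k$.

Cutting off an ear leaves a single segment or a shorter arc of the same kind. The triangle can be glued back onto a flat polygon for the shorter arc. So it suffices to show, by induction on $m$, that an ear exists. The case $m=2$ is clear.

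Suppose that $A_1$ is not an ear. Among the vertices $A_j$ with $j\ge3$ in its triangle, choose one farthest from the line $A_0A_2$. Let $\Lambda$ be the parallel line through $A_j$. The part of the triangle strictly on the $A_1$ side of $\Lambda$ meets only the first two edges of the arc. Hence the open segment $A_1A_j$ misses the arc. Also, if $j<m$, the convex angle $A_{j-1}A_jA_{j+1}$ does not contain the direction from $A_j$ to $A_1$.

The simple closed polygon $\Pi=A_1\dots A_j$ has at least three convex corners. One of them is among $A_2,\dots,A_{j-1}$, so its interior lies on the left. The edge $A_1A_0$ starts outside $\Pi$, and therefore $A_0\notin\Pi$. If $j<m$, the convex angle of the arc at $A_j$ lies inside the angle of $\Pi$, so the tail $A_j\dots A_m$ lies in $\Pi$.

By induction, the arc $A_1\dots A_m$ has an ear $A_k$. Near $A_k$, its triangle lies in $\Pi$. The segment $A_1A_j$ could meet the interior of this triangle only by ending at the apex $A_k=A_j$ from inside the convex angle, which we have excluded. Thus the whole triangle lies in $\Pi$ and avoids $A_0$. So $A_k$ is an ear of the original arc. ∎

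### B.2 Proof of Theorem 3

**Step 1: The lifting.** Each $I_i$ is simple and always turns to the same side. Fill it with a flat polygon $Q_i$ by Lemma 11, and glue the $Q_i$ along $T$. The angles at each Steiner point add up to $360^\circ$. We obtain a flat polygon $Q\supset T$ with sides $p_ip_{i+1}$.

Choose affine functions $b_i$ as follows. Whenever $I_i$ and $I_j$ share an edge, $b_i-b_j$ is the signed distance from the line of that edge, positive on the side of $Q_i$. These conditions are consistent, because the three signed distances around a Steiner point sum to zero and $T$ is a tree.

Put $\Phi=b_i$ on $Q_i$. Near an interior point of $Q$, the function $\Phi$ is the maximum of the $b_i$ belonging to the pieces that contain the point. So $\Phi$ is locally convex.

Let $\gamma:W\to\mathbb R^2$ be affine on triangles, with $\gamma(w_i)=\nabla b_i$. It maps the triangles of $W$ isometrically onto triangles of one unit triangular lattice. The subdifferential of $\Phi$ at a Steiner point $s$ is $\gamma(W_s)$.

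**Step 2: The interpolant.** A flat polygon can be triangulated by diagonals, by the usual proof for simple polygons: Gauss–Bonnet gives a convex corner, and sweeping inwards from it finds a diagonal.

For a triangulation of $Q$, let $f$ be affine on its triangles and equal to $\Phi$ at $p_1,\dots,p_n$. Then $f=\Phi$ on $\partial Q$, and $f\ge\Phi$ by convexity.

In fact, $f>\Phi$ in the interior of $Q$. Every open diagonal meets $T$, so it crosses an edge transversally or contains a Steiner point. Hence $\Phi$ is not affine on any diagonal. It is not affine on any triangle either, since a triangle has a diagonal side or equals $Q$. The strict inequality follows by concavity of $f-\Phi$ on diagonals and triangles.

Choose the triangulation $\Delta$ that minimizes $\int_Qf$. We claim that $f$ is locally convex. Suppose that it bends strictly downwards across a diagonal. If the two adjacent triangles form a strictly convex quadrilateral, flipping the diagonal lowers the integral. Otherwise the quadrilateral has angle at least $\pi$ at an end $p$ of the diagonal. It then contains a short segment $p'p''$, transverse to the diagonal, with midpoint $p$. This segment is a limit of interior segments, so $\Phi$ is convex on it. Hence
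$$2\Phi(p)\le\Phi(p')+\Phi(p'')\le f(p')+f(p'')<2f(p)=2\Phi(p),$$
a contradiction.

Let $f_v$ be the affine function giving $f$ on triangle $v$. For a diagonal $e$, let $\sigma_e\ge0$ be the jump of the normal derivative of $f$ across it. For a side $e=p_ip_{i+1}$ of triangle $v$, the vector $\nabla f_v-\nabla b_i$ is a multiple $\sigma_e$ of the inner unit normal. Here $\sigma_e>0$, since $f>\Phi$ inside $Q$.

Let $\nu_i$ be the outer unit normal of side $i$. The divergence theorem, applied on the affine pieces of $\Phi$ and then of $f$, gives
$$|T|=\sum_i|p_{i+1}-p_i|\,\langle\nabla b_i,\nu_i\rangle=\sum_e\ell_e\sigma_e .$$

Assign an affine function $a_x$ to each $x\in R$: take $f_v$ at node $v$, take $b_i$ at leaf $i$, and interpolate linearly on edges. Along an edge $e$, the gradient $\nabla a_x$ traces a segment of length $\sigma_e$.

It remains to find a continuous $\varphi$ with $\gamma(\varphi(x))=\nabla a_x$ and $\varphi(i)=w_i$. Cutting the gradient segments at the lattice lines then gives property 1, and the identity above gives property 2.

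**Step 3: Definition of $\varphi$.** Let $x$ not be a leaf. Let $o_x$ be the centroid of the triangle, or the midpoint of the edge, to which $x$ corresponds. Let $\Omega_x$ consist of the interior points of $Q$ at which $a_x>\Phi$ and which are joined to $o_x$ by a segment in $\operatorname{int}Q\cup\{o_x\}$.

On such a segment, $a_x\le f$ by convexity of $f$. The function $a_x-\Phi$ is concave on it, and positive except possibly at $o_x$. Also, $\Omega_x$ contains all interior points near $o_x$. Thus $\Omega_x$ is open, connected and nonempty.

Suppose that a limit of these segments ends at a point where $a_x>\Phi$. Then $\Phi<a_x\le f$ on the limit segment away from $o_x$, so it avoids $\partial Q$ there. Its endpoint therefore lies in $\Omega_x$. Consequently, $a_x=\Phi$ on the boundary of $\Omega_x$.

Fix any point of $\Omega_x$. The set of points joined to it by a segment within $\Omega_x$ is open, and by concavity it is closed in $\Omega_x$. So any two points of $\Omega_x$ are joined by such a segment. It follows that every local maximum of $a_x-\Phi$ on $\Omega_x$ is global, and that the maximizers form a nonempty compact convex set.

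The function $a_x-\Phi$ is affine on each $Q_i$ and on each edge of $T$. If a maximizer lies in the relative interior of one of these cells, the whole cell consists of maximizers. This is impossible for a cell that reaches $\partial Q$. Hence the set of maximizers is a Steiner point or an edge between two Steiner points.

For a maximizing Steiner point $s$, we have $\nabla a_x\in\gamma(W_s)$. Let $\varphi(x)$ be the corresponding point of $W_s$. If there are two such Steiner points, both give the same point on the common side of their triangles.

**Step 4: Continuity.** For each edge $e$ of $R$, some point of $Q$ lies in $\Omega_x$ for all non-leaf $x$ in the closed edge $e$. For a diagonal, take its midpoint. For a side, take an interior point near its midpoint.

Let $x_0$ not be a leaf. For small $\eta>0$, the compact connected set $C=\{a_{x_0}-\Phi\ge\eta\}\cap\Omega_{x_0}$ contains these points for all edges through $x_0$. So $C\subset\Omega_x$ for $x$ near $x_0$. The maximizers of $a_x-\Phi$ on $C$ are then close to those of $a_{x_0}-\Phi$. They are therefore local maxima, and hence global ones. Thus every maximizing Steiner point for $x$ is also one for $x_0$. The points $\varphi(x)$ and $\varphi(x_0)$ lie in a common triangle, which proves continuity at $x_0$.

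Near leaf $i$, we have $a_x=b_i+\mu\delta$, where $\mu\downarrow0$ and $\delta$ is the signed distance from side $i$. Consider the component of $Q_i\cap\{\delta>0\}$ adjacent to that side. It lies in $\Omega_x$, and $\delta$ attains its maximum on it at some Steiner point $s\in I_i$.

As we leave $s$, the function $a_x-\Phi$ does not increase along the two edges of $I_i$. For small $\mu$ it decreases along the third edge, where $\Phi-b_i$ has positive slope. So $s$ is a local maximum. Hence $\varphi(x)\in W_s$ and $\varphi(x)\to w_i$. ∎

## C Proofs for Sections 3 and 4

### C.1 Proof of Lemma 4

A shortest network in $W$ through the given vertices exists by compactness and, as in the plane, is a finite embedded tree. Cut it at all vertices of $W$ that it contains. Since $g$ is increasing and subadditive, it suffices to treat one piece. Let this piece have length $L$ and $k+1$ leaves.

Root the piece at a leaf. As we move away from the root, each of the $k$ coordinates belonging to the other leaves increases by at least $1$ in total. Since $\sum_i(d\lambda_i)_+=dh\le d\sigma/\rho$, we get $L\ge\rho k$.

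Away from its vertices, $W$ is locally a convex subset of the plane. So the piece has straight edges meeting in threes at $120^\circ$. Unfold $W$ onto the lattice $\mathbb Z[\zeta]\subset\mathbb C$, where $\zeta=e^{i\pi/3}$. The leaves go to lattice points $z_j$. Their outward directions have the form $\xi\zeta^{r_j}$, for a single $\xi$ with $|\xi|=1$.

An edge from $z$ to $z'$ with unit direction $d$ has length $(z'-z)\bar d$. When we sum over the edges, the terms at branch points cancel, and
$$L=\bar\xi\sum_jz_j\zeta^{-r_j}.$$
So $L^2$ is the norm of an element of $\mathbb Z[\zeta]$, and is an integer. Hence $L^2\ge\lceil3k^2/4\rceil$. ∎

### C.2 A Network of Length $g(k)$ Through $Z_k$

For even $k$, join each of $k/2$ consecutive edge-disjoint triangles to its centre.

For $k=2m+1$, take a path $s_0\dots s_k$ in $\mathbb C$ whose steps are alternately $m+1$ and $m\zeta$, starting with $m+1$. For $0\le i\le m$, join $s_{2i}$ and $s_{2i+1}$ respectively to
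$$p_{2i}=s_{2i}-i\bar\zeta,\qquad p_{2i+1}=s_{2i+1}+(m-i)\bar\zeta .$$
The steps $p_{j+1}-p_j$ are alternately $z=m+1+m\bar\zeta$ and $\zeta^2z$. So the points $p_j$ form a copy of $Z_k$ scaled by $|z|=g(k)$. The network has length $(m+1)^2+m^2+m(m+1)=g(k)^2$, as required. ∎

### C.3 Proof of Proposition 5

Along an edge $e=vv'$, the sum of the coordinates indexed by $A(v,e)$ changes from $y_{v,e}$ to $1-y_{v',e}$. Separate the variation of each $\lambda_i$ into its increase and its decrease towards leaf $i$. This gives
$$h(e)=1-y_{v,e}-y_{v',e}+\omega(e).$$
We have $y_{v,e}=0$ at a leaf and $\sum_ey_{v,e}=1$ at a node. By (2),
$$\sum_eu_e\,h(e)=M_T+E_1+E_2. \tag{7}$$
Also, $|T|=\sum_eu_e\sigma_e+E_3$. Since $2\,d\sigma=|(\sqrt3\,dh,\ dt)|$, the first assertion follows from the triangle inequality.

Write $(\sqrt3\,dh,\ dt)=2(\cos\theta,\sin\theta)\,d\sigma$, with $0\le\theta\le\pi/6$. Then
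$$dq=\sqrt{28/3}\,\bigl(\sin(\theta-\theta_0)\bigr)_+\,d\sigma,\qquad\theta_0=\arctan\tfrac1{3\sqrt3}>0.19.$$
If $\theta>\theta_0$ and $0\le\psi\le1/64$, then
$$2-2\cos(\theta-\psi)\ge0.97\,(\theta-\theta_0+0.17)^2\ge0.65\,(\theta-\theta_0).$$
So in all cases
$$2\,d\sigma\ge\sqrt3\cos\psi\,dh+\sin\psi\,dt+\tfrac16\,dq .$$
Integrate with weight $u$, and use (7) and $\sqrt3\cos\psi\ge3/2$. ∎

### C.4 Proof of Proposition 6

**Step 1: Probabilities at the nodes.** For a set $A$ of leaves, define $G_A:W\to[0,1]$ on each triangle $w_iw_jw_k$ as follows. Put $\mu_k=\min(\lambda_i,\lambda_j,2\lambda_k)$, and set
$$G_A=\begin{cases}0&\text{if none of }i,j,k\text{ is in }A,\\ \lambda_k+2\mu_k&\text{if only }k\text{ is in }A,\\ 1-\lambda_k-2\mu_k&\text{if only }k\text{ is not in }A,\\ 1&\text{if all three are in }A.\end{cases}$$
On the sides of the triangles, $G_A=\sum_{i\in A}\lambda_i$. So $G_A$ is continuous. Moreover,
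$$G_A+G_{A^c}=1,\qquad G_A\le5\sum_{i\in A}\lambda_i,\qquad|dG_A|\le5\,dh.$$
Put $c_{v,e}=G_{A(v,e)}(\varphi(v))$. Then $c_{v,e}\le5y_{v,e}$.

Call a node $v$ *central* if $\varphi(v)$ is interior to a triangle whose three leaves lie in three different branches at $v$. Three leaves have only one branch point, so distinct central nodes lie in distinct triangles.

At a central node, let $\alpha\le\beta\le\beta'$ be the three coordinates. Put $\mu=\min(\beta,2\alpha)$ and $z_v=2\alpha+\mu$. The three numbers $c_{v,e}-z_v$ are then $\mu-\alpha$, $\beta-\mu$ and $\beta'-\mu$.

At any other node, the three numbers $c_{v,e}$ sum to $1$, and we put $z_v=0$. So at every node,
$$c_{v,e}\ge z_v\ge0,\qquad z_v+\sum_{e\ni v}(c_{v,e}-z_v)=1,\qquad z_v\le4\min_{e\ni v}y_{v,e}. \tag{8}$$

**Step 2: The mismatch along edges.** For $e=vv'$, put $d_e=1-c_{v,e}-c_{v',e}$. This is the change of $G_{A(v,e)}$ along $e$. We claim that
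$$\sum_eu_e|d_e|\le Y_T+43E_1+4E_2+8E_4. \tag{9}$$

For each edge $w_iw_j$ of $W$, define
$$\chi_{ij}=\bigl(\min(\lambda_i,\lambda_j)-2(1-\lambda_i-\lambda_j)\bigr)_+ .$$
It vanishes outside the triangles containing $w_iw_j$. The sets $\{\chi_{ij}>0\}$ are pairwise disjoint, because on such a set $\lambda_i$ and $\lambda_j$ strictly exceed all other coordinates.

Consider a piece of $e$ mapped into $w_iw_jw_k$. If $e$ does not separate these three leaves, then $G_{A(v,e)}$ is constant on the piece. If $e$ separates $k$ from $i$ and $j$, then $G_{A(v,e)}$ or $1-G_{A(v,e)}$ equals
$$1-|\lambda_i-\lambda_j|-2\chi_{ij}.$$

In the second case, $|d\lambda_i-d\lambda_j|\le dt+3\,d\omega$. Indeed, the left side is $dt$ unless $d\lambda_i$ and $d\lambda_j$ have opposite signs. If they do, one of them is a wrong-way change. Their absolute values are $\{a+b,a\}$ or $\{a+b,b\}$, and in both cases the sum is at most $a-b$ plus three times the smaller value. Thus
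$$|dG_{A(v,e)}|\le dt+3\,d\omega+2|d\chi_{ij}|. \tag{10}$$

Now fix an edge $w_iw_j$ and an adjacent triangle $w_iw_jw_k$, and write $\chi=\chi_{ij}$. Let $v_0$ be the branch point of $i,j,k$ in $R$. The edges separating $k$ from $i$ and $j$ form the path from $k$ to $v_0$.

Suppose there is a second triangle $w_iw_jw_{k'}$. Then the cyclic order of the four leaves is $i,k,j,k'$. The branches at $v_0$ are cyclic intervals of leaves, so $k'$ lies in the branch of $i$ or of $j$. Name $i$ and $j$ so that it lies in the branch of $j$.

Let $\Gamma$ be the path from leaf $k$ to leaf $i$, in that direction. We show that on $\Gamma\cap\{\chi>0\}$,
$$-d\chi\le dq+5\,d\omega. \tag{11}$$

- *Before $v_0$, in $w_iw_jw_k$.* A decrease of $\lambda_i$ or $\lambda_j$, and an increase of $\lambda_k$, are wrong-way changes. So $-d\chi\le2\,d\omega$.
- *Before $v_0$, in $w_iw_jw_{k'}$.* All three leaves lie ahead. So $-d\chi\le3\,dh=3\,d\omega$.
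- *After $v_0$.* Of the three leaves of the current triangle, only $i$ lies ahead. Let $x$ and $y$ be the signed decreases of $\lambda_j$ and of the apex coordinate. If the minimum in $\chi$ is $\lambda_i$, then $-d\chi\le2\,d\omega$. Otherwise $-d\chi=x-2y$. For $y\ge0$, this is at most $dq$. For $y<0$, we have $|y|\le d\omega$ and $x\le dq+3|y|$, which gives (11).

The $u$-weighted variation of $\chi$ on $\Gamma$ is
$$\int_\Gamma u\,|d\chi|=\int_\Gamma u\,d\chi+2\int_\Gamma u\,(d\chi)_- .$$
Since $\chi$ vanishes at both ends of $\Gamma$, the first term on the right equals $\sum_v\chi(v)(u_{\rm in}-u_{\rm out})$. Here the sum is over the nodes of $\Gamma$, and $u_{\rm in},u_{\rm out}$ are the weights of the incoming and outgoing edges. A term is positive only if the outgoing edge is $e(v)$. In that case $\chi(v)\le\lambda_i(v)\le y_{v,e(v)}$.

Sum over all choices of an edge and an adjacent triangle. Each point of $R$ has $\chi>0$ for at most two choices. By (11), the total weighted variation is at most $2E_2+4(E_4+5E_1)$. Together with (10), this proves (9).

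**Step 3: True lengths at central nodes.** We claim that
$$\sum_vz_v\sum_{e\ni v}(\ell_e-u_e)\le8E_1+\frac4\rho E_3. \tag{12}$$

Let $v$ be central, with least coordinate $\alpha$. Measure distance in $R$ by $h$, and let $B_v$ be the open ball of radius $\alpha$ about $v$. It is mapped into the open triangle containing $\varphi(v)$. So these balls contain no leaves and are pairwise disjoint.

Fix an edge $e$ at $v$, and let $i$ be the leaf of that triangle which lies in $A(v,e)$. For almost every $s\in(0,\alpha)$, the points of this branch at distance $s$ from $v$ lie inside distinct edges $e_0,\dots,e_m$. Number them so that $e_0$ is on the path to $i$.

Either $m=0$ and $e_0=e$, or the edges $e,e_0,\dots,e_m$ form a cycle of $\Delta$. In both cases,
$$\ell_e\le\sum_{j\ge0}\ell_{e_j},\qquad u_{e_0}\le u_e+\sum_{j\ge1}u_{e_j}.$$
Therefore
$$\ell_e-u_e\le\sum_{j\ge0}(\ell_{e_j}-u_{e_j})+2\sum_{j\ge1}u_{e_j}.$$

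For $j\ge1$, all three leaves of the triangle lie on one side of $e_j$, so $d\omega=dh$ on $e_j\cap B_v$. Integrating over $s$ and summing over $e$ gives
$$\alpha\sum_{e\ni v}(\ell_e-u_e)\le\int_{B_v}(\ell-u)\,dh+2\int_{B_v}u\,d\omega .$$
Since $z_v\le4\alpha$ and $dh\le d\sigma/\rho$, this proves (12).

**Step 4: The random tree.** Using (8), give each node $v$ a random state. The state is $*$ with probability $z_v$, and it is the incident edge $e$ with probability $c_{v,e}-z_v$. Say that $v$ *claims* an incident edge $e$ if its state is $*$ or $e$. This has probability $c_{v,e}$. Leaves claim nothing.

Since $R$ is a tree, we can sample the states outwards from a root so that the two claims on each edge overlap as little as possible. Then $e$ is unclaimed with probability $(d_e)_+$, and claimed twice with probability $(d_e)_-$. Let $N_0$ and $N_2$ be the total $u$-weights of the edges of these two kinds.

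Form a multigraph $H$ on $p_1,\dots,p_n$. It contains every unclaimed edge. For each $*$-node $v$, it also contains a copy of $e(v)$ and a copy of one other edge at $v$.

Define the *arrow* of a node to be its state if that is an edge, and its omitted third edge if the state is $*$. Every edge absent from $H$ is an arrow. Put
$$J=\sum_v\bigl(\bar u_v-u_{\text{arrow of }v}\bigr).$$
Counting all claims with their weights, and using (2), gives
$$u(H)=M_T+N_2+J. \tag{13}$$

Fix $r\ge0$, and let $F$ be the set of edges of $\Delta$ that are absent from $H$ or have $u_e>r$. Then $F$ is contained in the union of three sets:

1. the forest $R_r$;
2. the arrows of the nodes with $\bar u_v\le r$;
3. the arrows of weight at most $r$ of the nodes with $\bar u_v>r$.

The nodes in item 2 meet no edge of $R_r$. A component formed by their arrows that contains $j$ of these nodes has at most $j$ edges, and hence at most one other vertex. So adding the second set to $R_r$ does not increase the rank. Consequently,
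$$\operatorname{rk}F\le\kappa_T(r)+\#\{v:u_{\text{arrow of }v}\le r<\bar u_v\}.$$

The edges of $H$ of weight at most $r$ form $\operatorname{rk}F+1$ components. Taking $r$ large shows that $H$ is connected. Let $\tau$ be an MST of $H$ for the weights $u$. Integration over $r$ gives
$$M_T\le u(\tau)\le M_T+J. \tag{14}$$
Pair the two edges of a $*$-node whenever both belong to $\tau$.

**Step 5: The cost.** Put
$$O=\sum_{*\text{-nodes}}(\bar u_v-\underline u_v),\qquad B=\sum_{e\text{ unclaimed}}(\ell_e-u_e)+\sum_{*\text{-nodes}}\ \sum_{e\ni v}(\ell_e-u_e).$$

An unpaired edge of $\tau$ is either unclaimed, or comes from a $*$-node $v$ whose other edge was deleted. In the second case, its $u$-weight exceeds that of the deleted edge by at most $\bar u_v-\underline u_v$. By (13) and (14), the deleted edges have total weight at most $N_2+J$. Therefore
$$U\le N_0+N_2+J+O+B,\qquad|\tau|-M_T\le J+B,\qquad\sum\operatorname{osc}\le O+B.$$

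The expectation of $N_0+N_2$ is $\sum_eu_e|d_e|$, which is bounded by (9). Step 1 gives $\mathbb EJ\le5E_2$ and $\mathbb EO\le4E_2$. From $|d_e|\le5\sigma_e/\rho$ and (12), we get $\mathbb EB\le8E_1+11E_3$. Hence
$$\mathbb E\,U\le Y_T+51E_1+13E_2+11E_3+8E_4\le Y_T+72E_T$$
and
$$\mathbb E\Bigl[|\tau|-M_T+\sum\operatorname{osc}\Bigr]\le16E_1+9E_2+22E_3\le22E_T .\qquad∎$$
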